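\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\N{\mathbb{N}}
\def\F{\mathcal{F}}

\begin{document}

\title[Erickson's conjecture]{A proof of Erickson's conjecture on exactly $m$-coloured complete infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10; Secondary 05C55, 05C63, 05C65}

\begin{abstract}
Erickson conjectured in 1994 that whenever $k>m>2$, the edges of the complete graph on $\N$ can be coloured with exactly $k$ colours so that no complete infinite subgraph receives exactly $m$ colours. Stacey and Weidl proved this when $k$ is sufficiently large in terms of $m$, and Ran\dj{}elovi\'c recently proved it when $m$ is sufficiently large. We prove the conjecture for all $k$ and $m$, together with its analogue for $r$-uniform hypergraphs. The proof is self-contained and involves no computer search.
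\end{abstract}

\maketitle

\section{Introduction}

Ramsey's Theorem~\cite{Ramsey} provides a monochromatic complete infinite subgraph in every finite colouring of the edges of an infinite complete graph. Erickson~\cite{Erickson} asked whether the same conclusion holds with `one colour' replaced by `exactly $m$ colours'. In this paper, we answer his question completely.

We write $X^{(r)}$ for the family of $r$-element subsets of $X$, and $[n]$ for $\{1,\dots,n\}$. A \emph{$k$-colouring} of $\N^{(r)}$ is a surjection $\Delta:\N^{(r)}\twoheadrightarrow[k]$. Following~\cite{KN}, we put
\[
\F_\Delta=\bigl\{|\Delta(X^{(r)})| : X\subset\N \text{ is infinite}\bigr\}.
\]
This set contains $k$ by surjectivity and $1$ by Ramsey's Theorem. Erickson observed that it also contains $2$ when $k\ge2$, and he predicted that no other value is forced.

\begin{conjecture}[Erickson~\cite{Erickson}]\label{conj}
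If $k>m>2$, then there is a $k$-colouring $\Delta$ of $\N^{(2)}$ with $m\notin\F_\Delta$.
\end{conjecture}

Erickson gave constructions for many pairs $(k,m)$. Stacey and Weidl~\cite{SW} used a random construction to prove the conjecture for each fixed $m$ and all sufficiently large $k$, and they settled further pairs by congruence arguments. The strongest earlier result is due to Ran\dj{}elovi\'c~\cite{Ran}, who combined their method with a number-theoretic construction to prove the conjecture for all sufficiently large $m$. These results leave a finite but enormous set of pairs open: the proof in~\cite{Ran} takes $m>\exp(10^{83})$.

The set $\F_\Delta$ is far from arbitrary. For graphs, Narayanan~\cite{Nar} and Gir\~ao~\cite{Gir} proved lower bounds of order $\sqrt{k}$ on its size. Kittipassorn and Narayanan~\cite{KN} showed that it meets the interval $(\binom n2+1,\binom{n+1}2+1]$ whenever $k>\binom n2+1$, and they bounded the distance from a given $m\le k$ to $\F_\Delta$ in every uniformity. Our result determines when this distance is guaranteed to be zero.

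\begin{theorem}\label{main}
For all integers $r\ge2$ and $k>m>2$, there is a $k$-colouring $\Delta$ of $\N^{(r)}$ with $m\notin\F_\Delta$. In particular, Conjecture~\ref{conj} is true.
\end{theorem}

Like Stacey and Weidl, we start from a finite rainbow clique. The numbers of colours on its subcliques are triangular numbers, and we must adjust the total number of colours while keeping a gap at the prescribed place. The main idea is to make two adjustments that work against each other. We add colours on the vertices, and remove colours by repeating them on pairs of edges, in such a way that a small set containing many repetitions must also see many vertex colours. Two deterministic constructions, one from forests and one from edge decompositions of a small clique, deal with the cases where the sets in question are too large a part of the clique. When they are a very small part of it, we use the construction of Stacey and Weidl.

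We prove Theorem~\ref{main} in Section~2, and close with two open problems in Section~3.

\section{Proof of the main result}

We begin with the usual reduction to a finite problem; compare~\cite{SW,Ran}. A \emph{pattern} is a finite complete graph in which some of the vertices and some of the edges are coloured. For a set $S$ of vertices, let $f(S)$ be the number of colours that $S$ \emph{sees}, that is, the number appearing on the vertices and edges inside $S$. Note that $f$ is monotone. We call $(k,m)$ \emph{avoidable} if some pattern with exactly $k-1$ colours has $f(S)\ne m-1$ for every $S$.

\begin{lemma}\label{reduce}
If $(k,m)$ is avoidable, then for every $r\ge2$ there is a $k$-colouring $\Delta$ of $\N^{(r)}$ with $m\notin\F_\Delta$.
\end{lemma}

\begin{proof}
Place the pattern on a set $V\subset\N$. Give $E\in\N^{(r)}$ the colour of $E\cap V$ if this is a coloured vertex or edge, and give all other $r$-sets one further colour. An infinite set $X$ then receives exactly $1+f(X\cap V)$ colours.
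\end{proof}

From now on, fix $k>m>2$. Put $T_s=\binom s2$, and write
\[
k-1=T_N-p,\qquad m-1=T_n-q,\qquad 0\le p\le N-2,\qquad 0\le q\le n-2 .
\]
Thus $N\ge n\ge3$. We also put
\[
u=p-q \qquad\text{and}\qquad C=N/n .
\]
Since $k>m$, we have $N>n$ whenever $u\ge0$.

A \emph{tie} is a pair of distinct edges, and the ties in a family are always required to have no edges in common. To \emph{colour according to} a family of ties is to give all edges distinct new colours, except that the two edges of each tie share a colour. Let $\delta(S)$ be the number of ties with both edges inside $S$, and let $\chi(S)$ be the number of vertex colours on $S$. In the resulting pattern,
\begin{equation}\label{count}
f(S)=T_{|S|}+\chi(S)-\delta(S).
\end{equation}

\begin{lemma}\label{crit}
Let $0\le t\le n-2-q$. Suppose that $K_N$ has a family of $t+p$ ties, and a colouring of its vertices with at most $t$ colours (none being coloured if $t=0$), such that
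\begin{equation}\label{goal}
\delta(S)-\chi(S)<q\quad\text{for every $n$-set } S.
\end{equation}
Then $(k,m)$ is avoidable.
\end{lemma}

\begin{proof}
Splitting a vertex colour class preserves~\eqref{goal}, so we may assume that exactly $t$ vertex colours are used. Colour the edges according to the ties. There are $T_N+t-(t+p)=k-1$ colours in total. By~\eqref{count}, a set of fewer than $n$ vertices sees at most $T_{n-1}+t<T_n-q$ colours. Every $n$-set, and hence every larger set, sees more than $T_n-q$ colours.
\end{proof}

Our next lemma collects the elementary cases. No novelty is claimed for parts (i) and (iv). Ties on consecutive quadruples, which appear in parts (ii) and (iii), were used in~\cite{Ran} for the case $q=n-2$. Let $\iota=1$ if $u=N-n$, and let $\iota=0$ otherwise.

\begin{lemma}\label{easy}
The pair $(k,m)$ is avoidable in each of the following cases:
\begin{enumerate}[\upshape(i)]
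\item $u<0$ or $u>N-n$;
\item $u=0$;
\item $0<u\le N-n$ and $(n-q+\iota)^2<12n$;
\item $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u<0$, leave $p$ edges of $K_N$ uncoloured and give the others distinct colours. If $u>N-n$, take a rainbow $K_{N-1}$ and colour all its vertices, using exactly $N-1-p$ new colours; here $1\le N-1-p<n-1-q$. In both patterns, $f(S)<m-1$ for $|S|<n$ and $f(S)>m-1$ for $|S|\ge n$. This proves (i).

For (ii) and (iii), we apply Lemma~\ref{crit} with $t=n-2-q$. We need $D=n-2+u\le N-2$ ties on $[N]$. For $1\le i\le\min(D,N-3)$, tie $\{i,i+3\}$ to $\{i+1,i+2\}$. If $D=N-2$, that is, if $\iota=1$, add an extra tie consisting of $\{1,2\}$ and $\{N-1,N\}$. If $t>0$, colour each vertex by its residue modulo $t$. Let $S$ be an $n$-set, and let $z=t-\chi(S)$ be the number of vertex colours it misses. Condition~\eqref{goal} reads
\[
\delta(S)+z<n-2 .
\]

Suppose that $u=0$. Then there are $n-2$ ties and they cover $[n+1]$, so $S$ does not contain them all. This suffices if $z=0$. Otherwise $0<z<t$, and there are at least $z+1$ indices $i\in[t]$ for which $S$ misses the colour of $i$ or of $i+1$. The corresponding ties are not inside $S$, so $\delta(S)\le n-3-z$. This proves (ii).

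For (iii), split $S$ into maximal runs of consecutive integers, and let $\ell$ be the greatest length of a run. Apart from the extra tie, a run of length $s$ contributes at most $\max(s-3,0)$ to $\delta(S)$. If the extra tie lies in $S$, then $S$ has two runs of length at least $2$. It follows that $\delta(S)\le n-3$, which suffices if $\ell\ge t$, as then $z=0$. So let $\ell<t$, and note that $z\le t-\ell$. If $\ell\le2$, then $\delta(S)\le\ell-1$, so $\delta(S)+z<t\le n-2$. If $\ell\ge3$, then
\[
\delta(S)+z\le n\Bigl(1-\frac3\ell\Bigr)+\iota+t-\ell\le n+t+\iota-\sqrt{12n}<n-2 .
\]

For (iv), the earlier parts allow us to assume that $1\le p\le N-n$ and $n\ge4$. Write $p+1$ as a sum of $s=\lceil(p+1)/3\rceil$ terms, each equal to $2$ or $3$; note that $3s+1\le p+4\le N$. In the set $\{3i-2,\dots,3i+1\}$, tie two or three of the three pairs of opposite edges, according to the $i$th term. Colour $K_N$ according to these ties and give all its vertices one new colour. This uses $k-1$ colours. For nonempty $S$, we have $\delta(S)\ne1$ and $\delta(S)\le|S|-1$. By~\eqref{count}, $f(S)$ is less than $T_n$ when $|S|=n-1$, different from $T_n$ when $|S|=n$, and greater than $T_n$ when $|S|=n+1$.
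\end{proof}

When $q\ge1$, define $h=\lfloor(n-2)/q\rfloor\ge1$, so that
\begin{equation}\label{hq}
hq+2\le n\le(h+1)q+1 .
\end{equation}

\begin{lemma}\label{forest}
If $q,u\ge1$ and $N<n+hu$, then $(k,m)$ is avoidable.
\end{lemma}

\begin{proof}
Take $q$ integers, each at least $h$, with sum $n-2$, together with $u$ copies of $h$. These $p$ integers have sum at least $N-1$, and $N-1>p$. By decreasing some of them, we obtain $p$ positive integers with sum $N-1$, any $q$ of which have sum at most $n-2$. Let $F$ be a forest whose components have these orders. It has $N-1-p$ edges. Any $n-1$ of its vertices meet at least $q+1$ components, and so span at most $n-2-q$ edges.

Replace each vertex $v$ of $F$ by a class $\{v,v'\}$. For every two classes, give the four edges between them a common colour used nowhere else. Then, for each edge $vw$ of $F$, recolour $v'w'$ with a colour of its own. We have used $T_{N-1}+N-1-p=k-1$ colours. A set meeting at least $n$ classes sees at least $T_n>m-1$ colours. Any other set sees at most $T_{n-1}+n-2-q=m-2$ colours.
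\end{proof}

Call $(k,m)$ \emph{hard} if
\[
q,u\ge1,\qquad N\ge n+hu \qquad\text{and}\qquad (n-q+\iota)^2\ge12n .
\]
By Lemmas~\ref{easy} and~\ref{forest}, all other pairs are avoidable. A hard pair with $h\ge2$ has $\iota=0$. Using $n-q\le n-1$ and $n-q\le\lfloor(hn+1)/(h+1)\rfloor$, we find that every hard pair satisfies
\begin{equation}\label{size}
n\ge14,\qquad n-q\ge13,\qquad\text{and}\qquad n\ge42,\,27,\,21\ \text{ for }\ h=1,\,2,\,3\text{ respectively}.
\end{equation}

The next lemma handles hard pairs with $u$ small. It relies on colours that every large subset of a clique must see, a device also used in~\cite{Ran} for a different construction.

\begin{lemma}\label{dense}
A hard pair with $u<n$ and $u\le3q$ is avoidable.
\end{lemma}

\begin{proof}
In a pattern with no coloured vertices, call $T_{|J|}-f(J)$ the \emph{deficiency} of $J$. Let $j\ge2$ be the least integer with $T_j\ge q$. Note that $q<p\le4q$.

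\begin{claim}
There is a pattern on a set $B$ of at most $\max(2j,11)$ vertices, none of them coloured, in which $B$ has deficiency $p$ and no set has deficiency $q$.
\end{claim}

\begin{proof}
Write $q=T_j-a$ and $p=T_b-t$, where $0\le a\le j-2$ and $0\le t\le b-2$. Since $q<p\le4q=T_{2j}-j-4a$, we have $j\le b\le2j$, and
\begin{equation}\label{top}
t\ge j+4a\quad\text{if } b=2j .
\end{equation}
If $t=a$, then $j<b<2j$. In this case we replace $(b,t)$ by $(b+1,t+b)$, after which $a+j<t<a+2j$. So we always have $p=T_b-t$ with $b\le2j$, $t\ne a$ and $t\le a+2j$.

Suppose that we colour edges of $K_b$ with exactly $t$ colours. Sets of fewer than $j$ vertices have deficiency less than $q$. Sets of at least $j+2$ vertices have deficiency at least $T_j+2j+1-t>q$. It is therefore enough that no $j$-set sees exactly $a$ colours and no $(j+1)$-set sees exactly $a+j$ colours. If $t<a$, this is automatic. In the other cases, we shall \emph{refine} colourings by repeatedly giving a new colour to an edge that is uncoloured or shares its colour. Each such step adds one colour and decreases no value of $f$.

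\emph{Case 1: $t>a+j$.} Here $j<b\le2j$. Colour $K_{2j}$ by a decomposition into $2j-1$ perfect matchings, and restrict to $b$ vertices. Every $j$-set sees at least $j-1>a$ colours, and every $(j+1)$-set sees all $2j-1>a+j$ colours. If $t\ge2j-1$, refine to $t$ colours. Otherwise, merge two colours at a time until $t$ remain. This takes at most $j-2-a$ merges, so every $j$-set still sees at least $a+1$ colours, while every $(j+1)$-set sees all $t$.

\emph{Case 2: $a<t\le a+j$.} We first find $a+1$ colours that every $j$-set sees. If $b=2j$, then $a=0$ by~\eqref{top}, and we colour all edges alike. Otherwise, regard the vertices as elements of $\mathbb{Z}_{2j-1}$, and for $1\le i\le a+1$ give colour $i$ to the pairs with difference $\pm i$. Each colour class is $2$-regular on $\mathbb{Z}_{2j-1}$, so it has no independent $j$-set.

If $t<a+j$, refining to $t$ colours finishes the proof. If $t=a+j$, then $b\ge t+2\ge j+2$. Provided $j\ge4$, we can choose at most $j-1$ edges covering $j+2$ vertices. We make each of them the only edge of its colour, which leaves at most $t$ colours, and then refine to $t$ colours. No $(j+1)$-set sees all the colours, as required.

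The only possibilities with $t=a+j$ and $j\le3$ are $(q,p)=(1,4)$, $(3,7)$ and $(3,12)$. For these we use a different pattern. Subsets of a monochromatic triangle have deficiency $0$ or $2$, and subsets of a monochromatic $K_4$ have deficiency $0$, $2$ or $5$. Take disjoint such cliques, in different colours, according to the sums $4=2+2$, $7=2+5$ and $12=2+5+5$. Give each edge between the cliques its own colour. This uses at most $11$ vertices, and the deficiencies $1$ and $3$ do not occur.
\end{proof}

We have $N\ge n+1\ge\max(15,T_{j-1}+4)\ge|B|$. Extend the pattern to $K_N$ by giving each new edge its own colour. Then $K_N$ has $T_N-p$ colours, and every set has deficiency at most $p$ and different from $q$. So no set of at most $n$ vertices sees exactly $T_n-q$ colours. Larger sets see at least $T_n+n-p>T_n-q$ colours, since $u<n$.
\end{proof}

The following lemma is the construction of Stacey and Weidl~\cite{SW}. Ran\dj{}elovi\'c~\cite{Ran} showed that it works, for large $n$, once $N/n$ exceeds a large absolute constant. We need a small constant, so we include a proof.

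\begin{lemma}\label{far}
A hard pair with $h\ge2$ and $C\ge60$ is avoidable.
\end{lemma}

\begin{proof}
Choose $\varepsilon\in\{0,1\}$ so that $q+\varepsilon$ is odd. The numbers $T_N,T_{N+1},T_{N+2}$ do not all have the same parity, so for some $L\in\{N,N+1,N+2\}$ we have $T_L+\varepsilon-(k-1)=2E$ with $E$ an integer. As $p=q+u\le(N-2)/h$, we have $2E\le2L+p+1\le5L/2$.

Choose $E$ four-cycles in $K_L$ one at a time, each uniformly among those sharing no edge with the earlier ones. At each step, the proportion of four-cycles excluded is at most $32E/(L(L-1))\le40/(L-1)<1/20$, because $L\ge840$. Put $s=n+1$, $x=\lceil s/2\rceil$ and $\beta=s/L$; then $\beta\le1/56$ by~\eqref{size}. Given the earlier choices, a cycle lies in a fixed $s$-set with probability at most $20\beta^4/19$. The expected number of $s$-sets containing at least $x$ cycles is therefore at most
\[
\binom Ls\binom Ex\Bigl(\frac{20\beta^4}{19}\Bigr)^x
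\le\Bigl(\frac e\beta\Bigr)^s\Bigl(\frac{50e\beta^3}{19}\Bigr)^{s/2}
=\Bigl(\frac{50e^3\beta}{19}\Bigr)^{s/2}<1 .
\]
Fix a choice with no such set. Tie both pairs of opposite edges in each cycle and colour accordingly. If $\varepsilon=1$, give all vertices one further colour. This uses $k-1$ colours. An $(n-1)$-set sees at most $T_{n-1}+1<m-1$ colours. For an $n$-set $S$, the difference $f(S)-(m-1)=q+\varepsilon-\delta(S)$ is odd. An $(n+1)$-set has $\delta(S)\le n$, so it sees at least $T_n>m-1$ colours.
\end{proof}

We now come to the two main applications of Lemma~\ref{crit}. In the first, the ties overlap heavily and the vertex colours are chosen independently of them.

\begin{lemma}\label{path}
A hard pair is avoidable if $h=1$ and $C\ge2$, if $h=2$ and $3\le C\le60$, or if $h=3$ and $10\le C\le60$.
\end{lemma}

\begin{proof}
Put $t=n-2-q$, $D=t+p$, $\tau=h/(h+1)$ and $\rho=(C+h-1)/(hC)\le1$. Then $t\le\tau(n-2)$ by~\eqref{hq}, and $D=n-2+u\le\rho N-2$.

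Fix a Hamilton path in $K_N$. Choose $D$ of its edges uniformly at random, and tie them to $D$ of the $T_{N-1}$ edges off the path by a uniformly random injection. Give each vertex an independent uniformly random colour from $[t]$. Let $P$ be the probability that~\eqref{goal} fails. We shall show that $P<1$.

If~\eqref{goal} fails for $S$, then $\chi(S)=y$ for some $y\in[t]$, and $S$ contains a set $X$ of $x=y+q$ chosen path edges together with their partners. For a given $x$, the number of pairs $(S,X)$ consisting of an $n$-set and $x$ path edges inside it is
\[
\binom{n-1}{x}\binom{N-x}{n-x}.
\]
Indeed, $X$ divides $S$ into $n-x$ subpaths; we choose their orders and then interleave them with the other $N-n$ vertices. The edges of $X$ are all chosen with probability at most $\rho^x$. Given this, their partners all lie in $S$ with probability at most $((T_n-x)/T_{N-1})^x$. This is at most $C^{-2x}$, because $x\ge n/4$ and $N\ge2n$ give $(n+2x)N\ge3n^2$. Hence
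\begin{equation}\label{union}
P\le\sum_{y=1}^{t}\binom{n-1}{x}\binom{N-x}{n-x}\Bigl(\frac{\rho}{C^2}\Bigr)^x\binom ty\Bigl(\frac yt\Bigr)^n .
\end{equation}

\begin{claim}
For any $b>0$, $0<c\le1$ and $\nu>1$, we have $P\le U(WG)^{n-2}$, where
\[
W=e^c\Bigl(1+\frac{C-1}{c}+\frac{\rho b\nu}{C^2}\Bigr),\qquad
G=\frac{(1+b)^\tau}{e\tau b\,\nu^{1-\tau}\ln\nu},\qquad
U=\frac{e^cC}{c}\,W .
\]
\end{claim}

\begin{proof}
Put $z=t-y=n-2-x$ and $w=1-z/(\tau(n-2))$, so that $y/t\le w\le1$. We have $\binom tz\le(1+b)^{\tau(n-2)}b^{-z}$. The inequality $e\lambda\le e^\lambda$ gives $w\le\nu^{\tau w}/(e\tau\ln\nu)$. Thus
\[
\binom ty\Bigl(\frac yt\Bigr)^n\le\binom tz w^{n-2}
\le\Bigl(\frac{(1+b)^\tau\nu^\tau}{e\tau\ln\nu}\Bigr)^{n-2}(b\nu)^{-z}=G^{n-2}(b\nu)^x .
\]
With $s=c/(C-1)$, we also have
\[
\binom{N-x}{n-x}\le(1+s)^{N-n}(1+1/s)^{n-x}\le e^{cn}(1+1/s)^{n-x}.
\]
Substituting into~\eqref{union} and applying the binomial theorem, we obtain
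\[
P\le e^c(1+1/s)W^{n-1}G^{n-2}.
\]
The claim follows since $1+1/s\le C/c$.
\end{proof}

We choose $b$, $c$ and $\nu$ as in the table below. The last three columns give upper bounds at the stated values of $C$, and the last column uses the lower bounds on $n$ from~\eqref{size}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc|c|c|ccc}
h&b&c&\nu&W&C&U&WG&U(WG)^{n-2}\\ \hline
1&1&1/4&7C^3&e^{1/4}(11C-3)&2&251&0.85&0.38\\ \hline
2&2&2/5&2C^3&e^{2/5}(9C+1)/2&3&234&0.80&0.89\\
&&&&&60&91000&0.24&0.01\\ \hline
3&4&1/2&3C^3/4&e^{1/2}(3C+1)&10&1690&0.61&0.15\\
&&&&&60&60000&0.51&0.17
\end{array}
\]
Now fix $n$, and regard $\ln U$, $\ln W$ and $\ln G$ as functions of $\ln C$. For $h=2$ and $h=3$, all three are convex, so the bounds at the two endpoints suffice. For $h=1$ and $C\ge2$, their derivatives are at most $41/19$, $22/19$ and $-3/2$ respectively, so $U(WG)^{n-2}$ decreases with $C$. In all cases $P<1$, and Lemma~\ref{crit} applies.
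\end{proof}

When $h$ is larger, there is room to give every tie some vertices of its own, and then to prescribe the colours that it sees.

\begin{lemma}\label{labels}
A hard pair with $u>3q$ is avoidable if $h=3$ and $C\le10$, or if $h\ge4$ and $C\le60$.
\end{lemma}

\begin{proof}
Put
\[
g=\min(4,h-1),\qquad \kappa=h-g,\qquad t=\min\bigl(n-2-q,\ \lfloor N/g\rfloor-p\bigr),\qquad D=t+p .
\]
Thus $\kappa=1$ for $h\le5$, and $gD\le N$. We say that we are in \emph{Case I} if $t=n-2-q$, and in \emph{Case II} otherwise. In Case II, the inequality $N\ge n+hu$ gives
\begin{equation}\label{tlow}
t\ge\Bigl\lfloor\frac{n-gq+\kappa u}{g}\Bigr\rfloor .
\end{equation}

Let us check that $t\ge4$. In Case I, this follows from~\eqref{size}. In Case II with $g\le3$, the numerator in~\eqref{tlow} exceeds $n\ge14$. With $g=4$, the numerator is at least $n-q+1+4(\kappa-1)$, which exceeds $16$ if $\kappa\ge2$. If $g=4$ and $\kappa=1$, then~\eqref{hq} and~\eqref{size} give $q\ge3$ and $n\ge17$. Hence $n-q\ge\sqrt{12n}>14$, and the numerator is at least $16$.

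\begin{claim}\label{expand}
There are $4$-sets $L_1,\dots,L_D\subset[t]$, with $i\in L_i$ for $i\le t$, such that every $Q\subset[t]$ with $g(|Q|+q)\le n$ contains $L_i$ for fewer than $|Q|+q$ indices $i$.
\end{claim}

\begin{proof}
Choose the $L_i$ independently and uniformly, subject to $i\in L_i$ for $i\le t$. We need only consider sizes $y=|Q|\ge4$ for which $x=y+q$ is at most $n/g$. By~\eqref{hq}, such a $y$ satisfies
\begin{equation}\label{ybound}
gy\le n-gq\le(\kappa+1)q+1 .
\end{equation}
Put $v=q/x$ and $R=p/q$. If $\kappa=1$, then~\eqref{ybound} gives $y\le q$, so $v\ge1/2$.

Define $\varphi=y/(t+2)$ in Case I, and $\varphi=y/t$ in Case II. In both cases, $y\le t$ and $\binom y4/\binom t4\le\varphi^4$. In Case II, this follows from~\eqref{tlow} and~\eqref{ybound}. In Case I, we have $t+2\ge gy+(g-1)q\ge3y$, where we use $y\le q$ if $g=2$; hence $\binom y4/\binom t4\le((y-1)/(t-1))^4\le\varphi^4$.

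For a fixed $y$-set $Q$, the probabilities of the events $L_i\subset Q$ sum to
\[
y\,\frac{\binom{y-1}3}{\binom{t-1}3}+(D-t)\frac{\binom y4}{\binom t4}=D\,\frac{\binom y4}{\binom t4}\le D\varphi^4 .
\]
We have $t/y\le1/\varphi$ and $D/x\le(1-v)/\varphi+Rv$. Using $s!\ge\sqrt{2\pi s}\,(s/e)^s$, we see that the probability that some $y$-set violates the claim is at most
\begin{equation}\label{Lam}
\frac{t^y}{y!}\cdot\frac{(D\varphi^4)^x}{x!}\le\frac{\Lambda^x}{2\pi y},
\qquad\text{where}\quad
\Lambda=e^2\varphi^2\Bigl(\frac\varphi e\Bigr)^v(1-v+R\varphi v).
\end{equation}
We shall show that $\Lambda\le0.98$. This proves the claim, since
\[
\sum_{y\ge1}\frac{0.98^y}{2\pi y}=\frac{\ln50}{2\pi}<1 .
\]

We first record a numerical bound. Suppose that $v\ge1/2$, $\varphi\le\alpha$ and $R\varphi\le A$, where $(\alpha,A)$ is one of $(1/3,\,14/3)$, $(1/5,\,81/5)$ and $(4/9,\,2.3)$. For each of these, $\ln(e/\alpha)>2(A-1)/(A+1)$, so $(\alpha/e)^v(1-v+Av)$ is decreasing for $v\ge1/2$. Therefore
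\begin{equation}\label{three}
\Lambda\le e^{3/2}\alpha^{5/2}(1+A)/2<0.98 .
\end{equation}

\emph{Case I.} Here $\varphi\le y/(gx-q)=(1-v)/(g-v)$. By~\eqref{hq} and~\eqref{size},
\[
R\le1+\frac{(C-1)n}{hq}\le1+(C-1)\frac{14(h+1)}{13h}.
\]
So $R\le14$ if $h=3$, and $R\le81$ if $h\ge4$. For $h=3$ and $h=4$, we have $v\ge1/2$, so $\varphi\le1/3$ and $\varphi\le1/5$ respectively, and~\eqref{three} applies. For $h\ge5$, we have $g=4$. Since $\Lambda$ increases with $\varphi$, and $(1-v)/(4-v)\le e^{-3v/4}/4$, we obtain
\[
\Lambda\le e^{2-v}\Bigl(\frac{1-v}{4-v}\Bigr)^{3+v}(4+80v)\le\frac{e^2}{64}\,e^{-4.6v}(4+80v).
\]
The right-hand side is greatest at $v=1/4.6-1/20$, where it is less than $0.94$.

\emph{Case II.} By~\eqref{hq} and~\eqref{tlow}, we have $\kappa p\le gt+g-3$. Together with~\eqref{ybound} and $t,y\ge4$, this gives, for each $g\in\{2,3,4\}$,
\[
R\varphi=\frac{py}{qt}\le\frac{\kappa+1}{\kappa}\cdot\frac{gt+g-3}{gt}\cdot\frac{gy}{gy-1}\le2.3 .
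\]
Also, $t\ge y+\lfloor\kappa(3q+1)/g\rfloor$ by~\eqref{tlow} and~\eqref{ybound}. If $\kappa=1$, then $3q+1\ge(3gy-1)/2$, so $t\ge5y/2-1\ge9y/4$. Thus $\varphi\le4/9$, and~\eqref{three} applies. If $\kappa\ge2$, then $\kappa(3q+1)\ge2gy$, so $\varphi\le1/3$ and
\[
\Lambda\le\frac{e^2}{9}\,e^{-2v}(1+1.3v)\le\frac{e^2}9<0.98 .\qedhere
\]
\end{proof}

We now construct ties whose sets of vertex colours are the $L_i$. Take disjoint $g$-sets $B_1,\dots,B_D$ of vertices of $K_N$. Colour the vertices of $B_i$ with $g$ distinct colours from $L_i$. If $i\le t$, include the colour $i$, and call the vertex $z_i\in B_i$ of that colour a \emph{representative}. Give any remaining vertices the colour $1$. Let $A_i$ consist of $B_i$ and the representatives of the colours in $L_i$ not used on $B_i$. Then $A_i$ is a $4$-set whose set of colours is $L_i$.

To form the $i$th tie, we split $A_i$ into two disjoint edges, each meeting $B_i$. An edge used for both $A_i$ and $A_j$, with $i\ne j$, would have to be $z_iz_j$. If $g\ge3$ or $i>t$, we can split $A_i$ without joining two representatives. If $g=2$, each index $i\le t$ has a choice of two edges joining $z_i$ to another representative, and each such edge is available to at most two indices. By Hall's theorem, the choices can be made distinct. So we have a family of $D$ ties with no edges in common.

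Finally, let $S$ be an $n$-set, and let $Q$ be its set of vertex colours. Since the $B_i$ are disjoint, $g\delta(S)\le n$. Also, $Q$ contains $L_i$ for at least $\delta(S)$ indices $i$. So $\delta(S)\ge|Q|+q$ would contradict Claim~\ref{expand}. Hence~\eqref{goal} holds, and Lemma~\ref{crit} applies.
\end{proof}

It remains to check that these lemmas cover every pair.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{reduce}, it suffices to show that $(k,m)$ is avoidable. By Lemmas~\ref{easy} and~\ref{forest}, we may assume that it is hard. By Lemma~\ref{dense}, we may assume that $u\ge n$ or $u>3q$. By Lemma~\ref{far}, we may assume that $h=1$ or $C<60$.

If $h\le2$, then $n\le3q+1$ by~\eqref{hq}, so $u\ge n$. Hence $N\ge n+hu\ge(h+1)n$, and Lemma~\ref{path} applies.

If $h\ge3$, then $n>3q$ by~\eqref{hq}, so $u>3q$. Now Lemma~\ref{path} applies if $h=3$ and $C\ge10$, and Lemma~\ref{labels} applies otherwise.
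\end{proof}

\section{Conclusion}

Two questions arise from this work. Call a finite set $S\subset\N$ \emph{unavoidable} if it meets $\F_\Delta$ for every $k$-colouring $\Delta$ of $\N^{(2)}$ with $k>\max S$. The only unavoidable singletons are $\{1\}$ and $\{2\}$, and Theorem~\ref{main} shows that any other singleton can be avoided for every such $k$. On the other hand, the intervals found in~\cite{KN} are unavoidable; one of them is $\{3,4\}$. It would be interesting to describe all the minimal unavoidable sets, and to decide for which $k$ a given pair of values can be avoided simultaneously.

Secondly, Lemmas~\ref{far}, \ref{path} and~\ref{labels} are probabilistic. Each of them needs a sparse family of ties with an expansion property. We do not know an explicit construction that proves Theorem~\ref{main} for all $k>m>2$.

\end{document}
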